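\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,mathabx,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newproof{proof}{Proof}
\newproof{claim}{Claim}

\newcommand{\subword}{\sqsubseteq}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\upint}{{\downtouparrow}}
\newcommand{\downint}{{\uptodownarrow}}
\newcommand{\nD}{n_{\mathrm{D}}}
\newcommand{\nU}{n_{\mathrm{U}}}
\newcommand{\nN}{n_{\mathrm{N}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\step}[1]{\xrightarrow{#1}}

\begin{document}

\title{On the state complexity of subword and superword closures over small alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The downward and upward closures of a language consist of the subwords and of
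the superwords of its members. We show that, over a fixed alphabet of $k\geq 2$
letters, both operations have state complexity $2^{\Theta(n^{1-1/k}\log n)}$.
For growing alphabets we determine the exponent up to a factor $O(\log\log n)$
and prove that a $2^{\Omega(n)}$ blowup occurs exactly when $k=n^{\Omega(1)}$.
We also show that the dual operations, called interiors, have
doubly-exponential nondeterministic state complexity already over two letters.
\end{abstract}

\maketitle

\section{Introduction}

The state complexity of an operation on regular languages is the number of
states needed, in the worst case, to recognize its result when its argument is
given by an $n$-state automaton. The answer may depend on the alphabet, and
this article is about two operations for which the dependence is strong.

A (scattered) subword of a word is what remains after some of its letters have
been erased. The \emph{downward closure} $\down L$ of $L\subseteq\Sigma^*$
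contains the subwords of the members of $L$, and the \emph{upward closure}
$\up L$ contains the words that have a subword in $L$. Both are always
regular~\cite{haines}, which makes them useful as approximations, for instance
in the verification of lossy channel systems~\cite{abdulla}. Their duals are
the \emph{downward} and \emph{upward interiors}
\begin{equation}\label{eq-dual}
\downint L=\Sigma^*\setminus\up(\Sigma^*\setminus L)\:,\qquad
\upint L=\Sigma^*\setminus\down(\Sigma^*\setminus L)\:.
\end{equation}

Closures cost nothing on nondeterministic automata (NFAs), so the question is
the size of deterministic ones (DFAs). Over unbounded alphabets it is settled.
After a first superpolynomial lower bound by Gruber, Holzer and
Kutrib~\cite{gruber}, Okhotin obtained the exact value $2^{n-2}+1$ for
$\up L$~\cite{okhotin}. The exact value for $\down L$ is
$2^{n-1}$~\cite{bjz,kns}. Reaching these values takes $n-2$ and $n-1$ letters,
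respectively~\cite{okhotin,kns}.

Much less was known for fixed alphabets. H\'eam proved a $2^{\Omega(\sqrt n)}$
lower bound for $\up L$ over two letters~\cite{heam}, and Okhotin proved
$2^{\Omega(\sqrt n)}$ for both closures over three letters~\cite{okhotin}.
Karandikar, Niewerth and Schnoebelen then obtained $2^{\Omega(n^{1/3})}$ for
$\down L$ over two letters~\cite[Theorem~4.1]{kns}. To our knowledge these are
the best lower bounds so far, and no $2^{o(n)}$ upper bound was known for any
$k\geq 2$. The same authors showed that interiors are doubly exponential on
NFAs over exponentially large alphabets, and asked whether this persists over a
fixed one.

\medskip\noindent\emph{Our contribution.}
We prove that, for every fixed $k\geq2$, both closures have state complexity
\[
2^{\Theta(n^{1-1/k}\log n)}
\]
over $k$ letters (Theorem~\ref{thm-main}). Thus the binary case is
$2^{\Theta(\sqrt n\log n)}$ and every additional letter raises the order of the
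exponent. The upper bound, proved in Section~\ref{sec-upper}, allows an NFA as
input. The lower bound, proved in Section~\ref{sec-fixed}, starts from a DFA
and allows an unambiguous automaton (a UFA) as output.
Section~\ref{sec-growing} covers the whole range $2\leq k\leq n$, where a
factor $O(\log\log n)$ remains in the exponent for intermediate $k$.
Section~\ref{sec-interiors} answers the question on interiors positively. See
Table~\ref{tab-summary}.

\begin{table}[htb]
\centering
\caption{State complexity over a fixed alphabet of $k\geq2$ letters.}
\label{tab-summary}
\begin{tabular}{@{}lll@{}}
\toprule
Operation & Earlier lower bounds & This article\\
\midrule
$\up L$ (DFA to DFA) & $2^{\Omega(n^{1/2})}$ & $2^{\Theta(n^{1-1/k}\log n)}$\\
$\down L$ (DFA to DFA) & $2^{\Omega(n^{1/3})}$; $2^{\Omega(n^{1/2})}$ if $k\geq3$
  & $2^{\Theta(n^{1-1/k}\log n)}$\\
$\upint L$, $\downint L$ (NFA to NFA) & left open in~\cite{kns} & $2^{2^{\Theta(n)}}$\\
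\bottomrule
\end{tabular}
\end{table}

\medskip\noindent\emph{Related work.}
Bachmeier, Luttenberger and Schlund studied closures of context-free
languages~\cite{bachmeier}. Their binary witnesses also give a
$2^{\Omega(\sqrt n)}$ lower bound for both closures when the input is an NFA.

Our upper bound uses Simon's congruence $\sim_d$~\cite{simon}. Karandikar,
Kufleitner and Schnoebelen showed that its index over $k$ letters is
$2^{\Theta(d^{k-1}\log d)}$~\cite{kks}, and Masopust and Thomazo found the
depth of its canonical automaton~\cite{masopust}. Lemma~\ref{lem-reduced} is a
variant of these results and uses, as does~\cite{kks}, the arch factorization
of H\'ebrard~\cite{hebrard}. Addressing blocks by counting a fresh letter, as
we do in Section~\ref{sec-fixed}, is also an idea found in~\cite{kks}.

\section{Basic notions and results}

\paragraph*{Subwords}
We write $x\subword y$ when $x$ is a subword of $y$. The factor of $w$ from
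position $i$ to position $j$ is $w[i..j]$, the suffix starting at position $i$
is $w[i..]$, and $w^R$ is the mirror image of $w$. We let
$\Sigma_k=\{a_1,\ldots,a_k\}$. Logarithms are in base $2$.

\paragraph*{State complexity}
As in~\cite{kns}, $\nD(L)$, $\nU(L)$ and $\nN(L)$ are the least numbers of
states of a DFA, a UFA and an NFA for $L$, so that
$\nN(L)\leq\nU(L)\leq\nD(L)$. DFAs may be incomplete. NFAs may have several
initial states, and one extra state suffices to make the initial state unique.
The \emph{size} of an automaton is its number of states plus its number of
transitions.

\paragraph*{Triangular families}
A \emph{triangular family} of size $|P|$ for a language $M$ consists of words
$u_i,v_i$, indexed by a finite partially ordered set $P$, such that
\[
u_i\,v_j\notin M\iff i\leq j\:.
\]
The next lemma combines the fooling set method~\cite{birget} with the rank
method~\cite{schmidt,leung}.

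\begin{lemma}\label{lem-triangular}
If a regular language $M$ has a triangular family of size $p$, then
$\nN(\Sigma^*\setminus M)\geq p$ and $\nU(M)\geq p-1$.
\end{lemma}
\begin{proof}
In an NFA for $\Sigma^*\setminus M$, choose an accepting run on each $u_iv_i$.
If the runs for $i$ and $j$ are in the same state after $u_i$ and $u_j$, then
$i\leq j\leq i$. So there are at least $p$ states.

In an $m$-state UFA for $M$, the $0/1$ matrix $[u_iv_j\in M]$ counts accepting
runs. It is therefore the product of a $p\times m$ and an $m\times p$ matrix,
and has rank at most $m$. It is also the all-ones matrix minus the invertible
matrix $[i\leq j]$, so its rank is at least $p-1$.\qed
\end{proof}

\paragraph*{From upward to downward closures}
Membership in $\up X$ asks whether \emph{some} word of $X$ is a subword of the
input. A downward closure can ask whether \emph{all} of them are.

\begin{lemma}\label{lem-circ}
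Let $|\Sigma|\geq2$ and let $X\subseteq\Sigma^*$ have a DFA of size $m$. There
is a language $X^\circ$ with $\nD(X^\circ)\leq m$ such that, for all
$w\in\Sigma^*$ and $z\in\Sigma$,
\[
wz\notin\down X^\circ\iff\text{every word of $X$ is a subword of $w$}\:.
\]
\end{lemma}
\begin{proof}
Let $a\mapsto\bar a$ be a permutation of $\Sigma$ without fixed points, let
$\varphi$ be the substitution $\varphi(a)=\bar a\,(\Sigma\setminus\{a\})^*a$,
and let $X^\circ=\varphi(X)$. To recognize it, replace each transition
$p\step{a}q$ by $p\step{\bar a}r\step{a}q$, where $r$ is a new state with loops
on $\Sigma\setminus\{a\}$. This automaton is deterministic and has $m$ states.

Note that $\down\varphi(a)=(\Sigma\setminus\{a\})^*\{a,\eps\}$. We show by
induction on $\pi$ that $wz\in\down\varphi(\pi)$ if and only if
$\pi\not\subword w$. Both sides are false for $\pi=\eps$. Let $\pi=a\pi'$. If
$a$ does not occur in $w$, both sides are true. Otherwise write $w=w_1aw_2$
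with no $a$ in $w_1$. The longest prefix of $wz$ in $\down\varphi(a)$ is
$w_1a$, so the two sides are equivalent to $w_2z\in\down\varphi(\pi')$ and to
$\pi'\not\subword w_2$.\qed
\end{proof}

\section{Upper bounds for closures}\label{sec-upper}

All our upper bounds come from the following inequality.

\begin{proposition}\label{prop-upper}
Let $L\subseteq\Sigma_k^*$ be recognized by an $n$-state NFA with one initial
state. Let $d\geq1$ and $s=\lfloor n/d\rfloor+1$. Then $\nD(\up L)$ and
$\nD(\down L)$ are at most
\[
\binom{n+s}{s}^{2}\,(2kd+1)^{2\binom{k+2d-1}{k-1}}\:.
\]
\end{proposition}

The idea is that the set of states reached on a word $w$ can be rebuilt from
$s$ of the states by following paths with fewer than $d$ edges, and that such
paths only see the short subwords of the suffixes of $w$. We need three lemmas.

Write $x\sim_d y$ when $x$ and $y$ have the same subwords of length at most
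$d$. This is a congruence. Call a word \emph{$d$-reduced} if no two of its
suffixes are $\sim_d$-equivalent. For every $w$ there is a $d$-reduced $u$ such
that each suffix of $w$ is $\sim_d$-equivalent to a suffix of $u$: read $w$
from right to left and keep only the letters that create a new subword of
length at most $d$.

\begin{lemma}\label{lem-reduced}
For $k,d\geq1$ there are at most $(kd+1)^{2\binom{k+d-1}{k-1}}$ words in
$\Sigma_k^*$ that are $d$-reduced.
\end{lemma}
\begin{proof}
A \emph{block} is a maximal factor of the form $a^i$ with $i\geq1$. Since
$a^{d+1}\sim_d a^d$, a $d$-reduced word $u$ has only $kd$ possible blocks. It
thus suffices to show that $u$ has at most $2\binom{k+d-1}{k-1}-1$ blocks. We
use induction on $k$, the case $k=1$ being clear.

Factor $u=v_r\,b_{r-1}v_{r-1}\cdots b_0v_0$ from the right: each $b_iv_i$, with
$b_i$ a letter, is the shortest suffix of the remaining word that contains all
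$k$ letters, and $v_r$ misses a letter. Every $v_i$ then uses at most $k-1$
letters. The suffix $z_i=b_{i-1}v_{i-1}\cdots b_0v_0$ has all words of length
at most $i$ as subwords. In particular $r\geq d$ forces $u=z_d$.

For $i<d$, $x\sim_{d-i}y$ implies $xz_i\sim_d yz_i$. Indeed, in a subword of
length at most $d$, the last $i$ letters can be placed in $z_i$, which leaves
at most $d-i$ letters for $x$ or $y$. Hence $v_i$ is $(d-i)$-reduced. Counting
one block for each $b_i$, the number of blocks of $u$ is at most
\[
\sum_{j=1}^{d}2\binom{k+j-2}{k-2}=2\binom{k+d-1}{k-1}-2\:.
\]
This completes the induction.\qed
\end{proof}

\begin{lemma}\label{lem-chains}
Let $\mathcal C_1,\ldots,\mathcal C_s$ be families of subsets of an $n$-element
set, each totally ordered by inclusion. There are at most $\binom{n+s}{s}$ sets
of the form $X_1\cup\cdots\cup X_s$ with $X_i\in\mathcal C_i$.
\end{lemma}
\begin{proof}
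Let $U_i=X_1\cup\cdots\cup X_i$. Given $U_{i-1}$, the candidates for $U_i$ are
totally ordered, so $U_i$ is determined by its cardinality. There are
$\binom{n+s}{s}$ sequences $0\leq|U_1|\leq\cdots\leq|U_s|\leq n$.\qed
\end{proof}

An \emph{atom} is a language $\{a,\eps\}$ with $a\in\Sigma$, or $\Gamma^*$ with
$\Gamma\subseteq\Sigma$.

\begin{lemma}\label{lem-atoms}
A product $K$ of $m$ atoms is a union of $\sim_{m+1}$-classes.
\end{lemma}
\begin{proof}
Since $K$ is downward-closed, it is enough to show that every $v\notin K$ has a
subword of length at most $m+1$ outside $K$. This is clear for $m=0$. Let
$K=EK'$ with $E$ an atom, and write $v=v_1v_2$ where $v_1$ is the longest
prefix in $E$. Then $v_2\notin K'$, and by induction some $x\subword v_2$ with
$|x|\leq m$ lies outside $K'$. If $E=\{a,\eps\}$ and $v_1=a$, take $ax$.
Otherwise $v_2$ starts with a letter $b\notin E$. Take $x$ if it starts with
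$b$, and $bx$ if not.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop-upper}]
Let $A$ be the given NFA, with unreachable states removed. We recall the usual
automata for the two closures. Each is a graph with at most $n$ vertices and a
root $r$, where a vertex $q$ has loops on an alphabet $\Gamma_q$ and an edge
carries a language.
\begin{itemize}
\item For $\up L$, the vertices are the states of $A$, every $\Gamma_q$ is
$\Sigma_k$, and a transition on $a$ is an edge carrying $\{a\}$.
\item For $\down L$, the vertices are the strongly connected components of $A$,
and $\Gamma_q$ is the set of letters on transitions inside $q$. A transition on
$a$ between distinct components is an edge carrying $\{a,\eps\}$. This graph is
acyclic.
\end{itemize}
A path $\rho$ through $q_0,\ldots,q_m$, whose edges carry $E_1,\ldots,E_m$, has
the language
$K(\rho)=\Gamma_{q_0}^*E_1\Gamma_{q_1}^*\cdots E_m\Gamma_{q_m}^*$. Let $P(w)$
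be the set of endpoints of paths $\rho$ from $r$ with $w\in K(\rho)$. The sets
$P(w)$ are the states of the powerset automaton for the closure, so it suffices
to count them.

\begin{claim}
For every $w$ there are a tree made of edges of the graph, rooted at $r$ and
containing $P(w)$, and a number $0\leq\tau(p)\leq|w|$ for each of its vertices
$p$, such that:
\begin{enumerate}
\item[(i)] $p\in P(w[1..\tau(p)])$;
\item[(ii)] if $\rho$ is the tree path from $p$ down to some $q\in P(w)$, then
$w[\tau(p)+1..]\in K(\rho)$.
\end{enumerate}
\end{claim}

For $\up L$, the vertices of the tree are those of $P(w)$, and $\tau(p)$ is the
least number satisfying (i). Each $q\neq r$ has an incoming edge, labelled by
the letter at position $\tau(q)$ of $w$, from some $p$ with $\tau(p)<\tau(q)$.
Make $p$ the parent of $q$. Then (ii) holds.

For $\down L$, the tree contains all vertices, and $\tau(p)$ is the greatest
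number satisfying (i). It exists because $P(\eps)$ contains every vertex. For
$q\neq r$ there is an edge from some $p$ to $q$, carrying $E$, such that
$w[1..\tau(q)]=xy$ with $p\in P(x)$ and $y\in E\,\Gamma_q^*$. Make $p$ the
parent of $q$, using this edge. We have $|x|\leq\tau(p)$ by maximality, and
$\tau(p)\leq\tau(q)$ since $\eps\in E$. So $w[\tau(p)+1..\tau(q)]$ is a suffix
of $y$ and belongs to $E\,\Gamma_q^*$. As $\tau(q)=|w|$ for $q\in P(w)$,
concatenating these factors along $\rho$ gives (ii). This proves the claim.

\medskip
Let $R(p,v)$ be the set of endpoints of paths $\rho$ from $p$ that have fewer
than $d$ edges and satisfy $v\in K(\rho)$. This set depends only on $p$ and on
the $\sim_{2d}$-class of $v$. For $\up L$ this is because $K(\rho)$ is the
upward closure of a word shorter than $d$, and for $\down L$ it follows from
Lemma~\ref{lem-atoms}. Moreover the $K(\rho)$ are all upward-closed or all
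downward-closed. Hence, when $v$ ranges over the suffixes of one word, the sets
$R(p,v)$ are totally ordered by inclusion.

Now fix $w$ and group the vertices of its tree by depth modulo $d$, as in
Baker's shifting technique~\cite{baker}. One of the $d$ classes has at most
$n/d$ vertices. Adding the root to it gives a set $H$ with $|H|\leq s$ such
that every vertex of the tree is fewer than $d$ edges below a member of $H$.
Then
\[
P(w)=\bigcup_{p\in H}R\bigl(p,\,w[\tau(p)+1..]\bigr)\:,
\]
where $\supseteq$ follows from (i) and $\subseteq$ from (ii). So there is a
$2d$-reduced word $u$ such that $P(w)=\bigcup_{p\in H}R(p,v_p)$ for some
suffixes $v_p$ of $u$. Lemma~\ref{lem-reduced} bounds the number of choices for
$u$. There are at most $\sum_{i\leq s}\binom ni\leq\binom{n+s}{s}$ choices for
$H$. Given $u$ and $H$, Lemma~\ref{lem-chains} leaves at most $\binom{n+s}{s}$
possible unions.\qed
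\end{proof}

\section{State complexity of closures in the $k$-letter case}\label{sec-fixed}

\begin{theorem}[State complexity of closures with $|\Sigma|=k$]\label{thm-main}
Fix $k\geq2$.

\noindent 1.\ If $L\subseteq\Sigma_k^*$ and $\nN(L)\leq n$, then $\nD(\up L)$
and $\nD(\down L)$ are in $2^{O(n^{1-1/k}\log n)}$.

\noindent 2.\ For all large $n$ there are $L_n,L'_n\subseteq\Sigma_k^*$ with
$\nD(L_n)\leq n$ and $\nD(L'_n)\leq n$ such that $\nU(\up L_n)$ and
$\nU(\down L'_n)$ are in $2^{\Omega(n^{1-1/k}\log n)}$.
\end{theorem}

For the first part, make the initial state unique and apply
Proposition~\ref{prop-upper} with $d=\lceil n^{1/k}\rceil$. Both $s$ and
$\binom{k+2d-1}{k-1}$ are in $O(n^{1-1/k})$, and $\binom{n+s}{s}\leq(n+1)^s$,
which gives the bound. The rest of this section proves the second part.

We handle the two closures together. For a finite nonempty language $K$, write
$K\preceq w$ to mean that
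\begin{itemize}
\item \emph{some} word of $K$ is a subword of $w$, in the \emph{upward mode};
\item \emph{every} word of $K$ is a subword of $w$, in the \emph{downward mode}.
\end{itemize}
When $K\preceq w$, let $w/K$ be what remains of $w$ after deleting its shortest
prefix $u$ with $K\preceq u$. For a single word $\pi$ the modes agree, and
$w/\pi$ is the suffix left by the leftmost embedding of $\pi$. In general $w/K$
is the longest (upward mode) or the shortest (downward mode) of the suffixes
$w/\pi$ with $\pi\in K$. Since a longer suffix has more subwords, in both modes
\begin{equation}\label{eq-greedy}
KK'\preceq w\iff K\preceq w\text{ and }K'\preceq w/K\:,
\end{equation}
and in this case $w/(KK')=(w/K)/K'$. Also $(ww')/K=(w/K)\,w'$ when
$K\preceq w$.

Fix a mode and an integer $J\geq2$. We build words that store $J^{2(k-1)}$
numbers from $\{0,\ldots,J-1\}$. Each number can be read off, as the length of
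a remainder $w/K$, by a language $K$ with a DFA of size only $O(kJ^2)$.

For $j=1,\ldots,k$ we define an index set $T_j$, a language $K_t$ for each
$t\in T_j$, and a word $W_j(\bx)\in\Sigma_j^*$ for each
$\bx\in\{0,\ldots,J-1\}^{T_j}$. The set $T_1$ has one element $t$, and
\[
W_1(x)=a_1^{J+x}\:,\qquad K_t=\{a_1^J\}\:.
\]
To go from $j$ to $j+1$, write $a=a_j$ and $b=a_{j+1}$, and let
$T_{j+1}=\{1,\ldots,J\}^2\times T_j$. A vector $\bx$ indexed by $T_{j+1}$
consists of $J^2$ vectors $\bx_{e,i}$ indexed by $T_j$. Put
$B_{e,i}=W_j(\bx_{e,i})$ and
\begin{align*}
E_e&=b\,B_{e,1}\;b\,B_{e,2}\cdots b\,B_{e,J}\;b\,a^J\,b^J\,a\:,\\
W_{j+1}(\bx)&=E_1E_2\cdots E_J\;b^J\:.
\end{align*}
Each $E_e$ contains $2J+1$ occurrences of $b$. With $\lambda=2J$ in the upward
mode and $\lambda=J+1$ in the downward mode, let
\begin{align*}
G_{e,i}&=\bigl\{a^y\,b^{J-i+1}\,a\,b^{(J-e)(2J+1)+\lambda-y}\bigm|0\leq y\leq J\bigr\}\:,\\
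K_{(e,i,t)}&=b^{(e-1)(2J+1)+i}\;K_t\;G_{e,i}\:.
\end{align*}
The role of $G_{e,i}$ is to turn a remainder $a^x$ into a remainder $b^x$. Its
word number $y$ tests whether $y\leq x$. Failing the test makes the embedding
late by one $b$, and the end of $E_e$ amplifies this to a loss of $J$
occurrences of $b$.

\begin{lemma}\label{lem-store}
For all $j$, $\bx$ and $t\in T_j$, we have $K_t\preceq W_j(\bx)$ and
$W_j(\bx)/K_t=a_j^{x_t}$.
\end{lemma}
\begin{proof}
The case $j=1$ is clear. Consider $(e,i,t)\in T_{j+1}$ and let $x$ be the
corresponding entry of $\bx$. The leftmost embedding of $b^{(e-1)(2J+1)+i}$ in
$W_{j+1}(\bx)$ ends just before $B_{e,i}$. By induction, the remainder after
$K_t$ is then
\[
v=a^x\;b\,B_{e,i+1}\cdots b\,B_{e,J}\;b\,a^J\,b^J\,a\;E_{e+1}\cdots E_J\;b^J\:.
\]
The words $B_{e,i'}$ contain no $b$, and each contains at least $J$ occurrences
of $a$. There are $J-i+1$ occurrences of $b$ before the displayed factor $a^J$.
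We follow the leftmost embedding in $v$ of word number $y$ of $G_{e,i}$.

If $y\leq x$, then $a^y$ fits in $a^x$. The factor $b^{J-i+1}$ ends just before
$a^J$, and the next $a$ is the first letter of $a^J$. At this point
$(J-e)(2J+1)+2J$ occurrences of $b$ remain.

If $y>x$, then $a^y$ ends between the first and the second $b$ of $v$, since at
least $J$ occurrences of $a$ lie there. The factor $b^{J-i+1}$ now ends on the
first letter of the block $b^J$ that follows $a^J$, and the next $a$ is the
last letter of $E_e$. At this point $(J-e)(2J+1)+J$ occurrences of $b$ remain.

The number of $b$'s left after the whole word is therefore as follows, a
negative value meaning that the word does not embed:
\[
\begin{array}{l|cc}
 & 0\leq y\leq x & x<y\leq J\\ \hline
\text{upward mode} & y & y-J\\
\text{downward mode} & J-1+y & y-1
\end{array}
\]
In the upward mode the maximum is $x$, reached at $y=x$. In the downward mode
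the minimum is $x$, reached at $y=x+1$. So in both modes $G_{e,i}\preceq v$,
and $v/G_{e,i}$ starts right after a $b$ and contains $x$ occurrences of $b$.
As $v$ ends with $b^J$ and $x<J$, this remainder is $b^x$.\qed
\end{proof}

From now on we write $W$ for $W_k$.

\begin{lemma}\label{lem-mirror}
For $t\in T_k$ and $g\geq0$, we have
$K_t\,a_k^g\,K_t^R\preceq W(\bx)\,W(\by)^R$ if and only if $x_t+y_t\geq g$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-store}, $W(\by)=u\,a_k^{y_t}$ where $u$ is the shortest
prefix with $K_t\preceq u$. So $K_t^R\preceq u^R$, and this fails for every
proper suffix of $u^R$. By Lemma~\ref{lem-store} and~\eqref{eq-greedy}, the
condition in the statement is $a_k^gK_t^R\preceq a_k^{x_t+y_t}u^R$. It holds
exactly when $a_k^g$ can be embedded without using a letter of $u^R$.\qed
\end{proof}

\begin{proposition}\label{prop-lower}
There is an absolute constant $c_0\geq1$ with the following property. Let
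$k,J\geq2$, $1\leq N\leq J^{2(k-1)}$ and $\Sigma\supseteq\Sigma_k$. There are
$L,L'\subseteq\Sigma^*$, recognized by DFAs with at most $c_0kJ^2N$ states,
such that $\up L$ and $\down L'$ have triangular families of size $J^N$.
\end{proposition}
\begin{proof}
Choose $T\subseteq T_k$ with $|T|=N$ and let
\[
X=\bigcup_{t\in T}K_t\,a_k^g\,K_t^R\:,
\]
where $g=J$ in the upward mode and $g=J-1$ in the downward mode.

We first build a DFA of size $O(kJ^2N)$ for $X$. An automaton for $G_{e,i}$
consists of an $a$-path of length $J$ leaving the initial state, a $b$-path of
length $(J-e)(2J+1)+\lambda$ entering the accepting state, and $J+1$ connecting
paths labelled $b^{J-i+1}a$. Connecting path number $y$ goes from state $y$ of
the $a$-path to state $y$ of the $b$-path, counting from $0$. This automaton
has size $O(J^2)$, and both it and its reversal are deterministic. Nothing
enters its initial state and nothing leaves its accepting state, so such
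automata and their reversals can be glued in sequence without losing
determinism.

Unfolding the definition gives $K_t=\sigma_t\,G^{(2)}\cdots G^{(k)}$, where
each $G^{(j)}$ is one of the languages $G_{e,i}$ over $\{a_{j-1},a_j\}$ and
\[
\sigma_t=a_k^{p_k}\cdots a_2^{p_2}\,a_1^J\:,\qquad 1\leq p_j\leq J(2J+1)\:.
\]
The exponents $p_j$ determine $t$, so no $\sigma_t$ is a prefix of another.
Take the prefix tree of the words $\sigma_t$ with $t\in T$, and attach to the
leaf $\sigma_t$ the glued automaton for $G^{(2)}\cdots G^{(k)}a_k^gK_t^R$. This
is the required DFA.

Let $P=\{0,\ldots,J-1\}^T$, ordered componentwise, and extend its vectors to
$T_k$ by zeros. For $\by\in P$ let $\bar\by\in P$ have entries $J-1-y_t$ for
$t\in T$. In the upward mode take $L=X$. Lemma~\ref{lem-mirror} gives
\[
W(\bx)\,W(\bar\by)^R\notin\up L\iff\forall t\in T:\ x_t+\bar y_t<J\iff\bx\leq\by\:.
\]
In the downward mode take $L'=X^\circ$. Lemmas~\ref{lem-circ}
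and~\ref{lem-mirror} give
\[
W(\bx)\,W(\bar\by)^Ra_1\notin\down L'\iff\forall t\in T:\ x_t+\bar y_t\geq J-1\iff\bx\geq\by\:.
\]
These are triangular families for $P$ and for its reverse order.\qed
\end{proof}

To finish the proof of Theorem~\ref{thm-main}, take
\begin{equation}\label{eq-params}
J=\lceil n^{1/(2k)}\rceil\:,\qquad N=\Bigl\lfloor\frac{n}{c_0kJ^2}\Bigr\rfloor\:.
\end{equation}
Then $N\leq J^{2(k-1)}$, and $N\log J$ is in $\Omega(n^{1-1/k}\log n)$.
Proposition~\ref{prop-lower} and Lemma~\ref{lem-triangular} give the second
part.\qed

\section{State complexity of closures for growing alphabets}\label{sec-growing}

We now let $k$ vary with $n$. All constants in this section are absolute. Let
\[
h=h(n,k)=
\begin{cases}
k\,n^{1/k} & \text{if }2\leq k\leq\log n\:,\\[1mm]
\dfrac{\log n}{\log(2k/\log n)} & \text{if }\log n<k\leq n\:.
\end{cases}
\]
For $n\geq4$ we have $1\leq h\leq\sqrt n\log n$.

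\begin{theorem}[All alphabet sizes]\label{thm-uniform}
Let $n$ be large enough and $2\leq k\leq n$.

\noindent 1.\ If $L\subseteq\Sigma_k^*$ and $\nN(L)\leq n$, then $\nD(\up L)$
and $\nD(\down L)$ are in $2^{O(\frac nh\log(2h))}$.

\noindent 2.\ There are $L,L'\subseteq\Sigma_k^*$ with $\nD(L)\leq n$ and
$\nD(L')\leq n$ such that $\nU(\up L)$ and $\nU(\down L')$ are in
$2^{\Omega(\frac nh\log(2+h/k))}$.
\end{theorem}

The two exponents always agree up to a factor $O(\log\log n)$. They agree up to
a constant when $k\log k=O(\log n)$, and the state complexity is then
$2^{\Theta(k^{-2}n^{1-1/k}\log n)}$. Furthermore, the state complexity is
$2^{\Omega(n)}$ if and only if $h$ is bounded, that is, if and only if
$k=n^{\Omega(1)}$.

For large alphabets we use a simpler construction, which stores single bits.

\begin{lemma}\label{lem-bits}
Let $\kappa,\ell\geq1$, $|\Sigma|\geq\kappa\ell+2$ and
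$1\leq N\leq\kappa^\ell$. There are $L,L'\subseteq\Sigma^*$, recognized by DFAs
with $O(\ell N)$ states, such that $\up L$ and $\down L'$ have triangular
families of size $2^N$.
\end{lemma}
\begin{proof}
We use letters $a$, $\#$ and $b_{j,i}$ for $1\leq j\leq\ell$ and
$1\leq i\leq\kappa$. For $t\in\{1,\ldots,\kappa\}^j$ and for a $0/1$ vector
$\bx$ indexed by $\{1,\ldots,\kappa\}^j$, define $\pi_t$ and $V_j(\bx)$ by
$\pi_{()}=a$, $V_0(x)=a^x$ and
\[
\pi_{(i,t)}=b_{j,i}\,\pi_t\,b_{j,i}\:,\qquad
V_j(\bx)=\prod_{i=1}^{\kappa}b_{j,i}\,V_{j-1}(\bx_i)\,b_{j,i}\:.
\]
Since $b_{j,i}$ occurs exactly twice in $V_j(\bx)$, induction shows that
$\pi_t\subword V_j(\bx)$ if and only if $x_t=1$. Write $V=V_\ell$, choose a set
$T$ of $N$ indices of length $\ell$, and let $X=\{\pi_t\#\pi_t\mid t\in T\}$.
Its prefix tree has size $O(\ell N)$. With $\mathbf 1$ the all-ones vector,
\begin{align*}
\pi_t\#\pi_t\subword V(\bx)\#V(\by)&\iff x_t=1\text{ and }y_t=1\:,\\
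\pi_t\#\pi_t\subword V(\bx)\#V(\mathbf 1)\#V(\by)&\iff x_t=1\text{ or }y_t=1\:.
\end{align*}
Let $\bx,\by$ range over $\{0,1\}^T$, extended by zeros, and let
$\bar y_t=1-y_t$ on $T$. Then $V(\bx)\#V(\bar\by)\notin\up X$ if and only if
$\bx\leq\by$. By Lemma~\ref{lem-circ},
$V(\bx)\#V(\mathbf 1)\#V(\bar\by)\,a\notin\down X^\circ$ if and only if
$\bx\geq\by$. Take $L=X$ and $L'=X^\circ$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-uniform}]
1.\ If $h<200$, the powerset bound $2^n$ is enough. Otherwise apply
Proposition~\ref{prop-upper}, for $n+1$ states, with $d=\lfloor h/200\rfloor$.
The logarithm of the first factor is at most
$2s\log(\mathrm e(d+1))=O(\frac nh\log h)$. That of the second factor is
$2\beta\log(2kd+1)$ where, by the binomial theorem, for every $y>0$,
\[
\beta=\binom{k+2d-1}{k-1}\leq(1+1/y)^{k-1}(1+y)^{h/100}\:.
\]
If $k\leq\log n$, let $m=n^{1/k}\geq2$ and $y=4/m$. Then
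\[
\beta\leq(3m/4)^{k-1}\mathrm e^{k/25}=O(m^{k-1}/k)=O(n/h)\:,
\]
and $\log(2kd+1)=O(\log h)$ since $k\leq h$. If $k>\log n$, let $z=k/\log n$
and $y=4z$. Using $1+4z\leq(2z)^3$ and $(2z)^h=n$, we get
$\beta\leq\mathrm e^{(\log n)/4}\,n^{3/100}\leq n^{0.4}$. As $h\leq\log n$, it
follows that $\beta\log(2kd+1)=O(n/h)$.

\medskip\noindent
2.\ By Lemma~\ref{lem-triangular}, it suffices to find triangular families of
the stated size. If $k\leq\log n$, use Proposition~\ref{prop-lower} with the
parameters~\eqref{eq-params}. Here $2\leq h/k\leq J^2\leq4h/k$, so
$N=\Omega(n/h)$ and $\log J=\Omega(\log(2+h/k))$.

If $k>\log n$, then $h<k$ and the goal is $2^{\Omega(n/h)}$. Let again
$z=k/\log n$. If $z<32$, then $h>\frac16\log n$, and the previous case with
only $\lfloor\log n\rfloor$ of the letters gives $2^{\Omega(n/\log n)}$. If
$z\geq32$, let $\ell=\lceil2h\rceil\leq3\log n$ and
$\kappa=\lfloor(k-2)/\ell\rfloor$. Then $\kappa\geq z/3-2\geq\sqrt{2z}$, hence
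$\kappa^\ell\geq(2z)^h=n$. Lemma~\ref{lem-bits} therefore applies with some $N$
in $\Theta(n/h)$ for which the DFAs have at most $n$ states.\qed
\end{proof}

\section{State complexity of interiors}\label{sec-interiors}

By~\eqref{eq-dual} and Lemma~\ref{lem-triangular}, the results of
Section~\ref{sec-fixed} show that the interiors of an $n$-state DFA language
over $k$ letters require $2^{\Theta(n^{1-1/k}\log n)}$ states in the worst
case, even when NFAs are allowed as output. We turn to the case, left open
in~\cite{kns}, where the input is an NFA.

\begin{theorem}[Interiors with $|\Sigma|=k$]\label{thm-interiors}
Fix $k\geq2$.

\noindent 1.\ If $L\subseteq\Sigma_k^*$ and $\nN(L)\leq n$, then
$\nD(\upint L)$ and $\nD(\downint L)$ are in $2^{O(n\,2^{(1-1/k)n})}$.

\noindent 2.\ For every $\ell\geq1$ there are $L,L'\subseteq\Sigma_k^*$,
recognized by NFAs with $O(\ell)$ states, such that $\nN(\downint L)$ and
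$\nN(\upint L')$ are at least $2^{2^\ell}$.
\end{theorem}
\begin{proof}
1.\ The complement of $L$ has a DFA with $2^n$ states. Apply
Theorem~\ref{thm-main} and complement again.

\medskip\noindent
2.\ We use the classical fact that a small NFA can detect an error in a long
counting sequence, in the manner of Meyer and Stockmeyer~\cite{meyer}. Let
$N=2^\ell$ and $\Delta=\{0,1,2,3\}$. For $0\leq t<N$, let $\langle t\rangle$ be
the $\ell$-bit expansion of $t$, least significant bit first. For
$\bx\in\{2,3\}^N$ let
\[
Y(\bx)=x_0\langle0\rangle\,x_1\langle1\rangle\cdots x_{N-1}\langle N-1\rangle\:.
\]
Fix $m\in\{2,3\}$. Let $\mathbf e_t$ have $m$ in position $t$ and $5-m$
elsewhere, and let $Z=\{Y(\mathbf e_t)\,Y(\mathbf e_t)\mid0\leq t<N\}$. Call a
word in $\{2,3\}\{0,1\}^\ell$ a \emph{cell}, made of a mark and a counter. A
word belongs to $Z$ if and only if:
\begin{enumerate}
\item[(a)] it is a sequence of cells, with first counter $0$ and last counter $N-1$;
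\item[(b)] each counter after the first is the previous one plus $1$ modulo $N$;
\item[(c)] exactly two cells have counter $0$, and exactly two have mark $m$;
\item[(d)] the cells with mark $m$ have the same counter.
\end{enumerate}
A violation of each condition can be detected with $O(\ell)$ states, where for
(b)--(d) we may assume that the input is a sequence of cells. This is immediate
for (a) and (c). For (b), keep track of the carry, guess a bit, and check the
letter $\ell+1$ positions later. For (d), guess and store a bit in a cell
marked $m$, count positions modulo $\ell+1$, and compare with the corresponding
bit of a later cell marked $m$. Thus $\nN(\Delta^*\setminus Z)=O(\ell)$.

Encode $\Delta$ by the prefix code $\gamma(i)=a_2^i\,a_1$. The complement of
$\gamma(Z)$ is the union of $\Sigma_k^*\setminus\gamma(\Delta^*)$ and
$\gamma(\Delta^*\setminus Z)$, so it too has an NFA with $O(\ell)$ states. When
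$u,v\in\Delta^*$ have the same length, $\gamma(u)$ and $\gamma(v)$ have equally
many $a_1$'s, and $\gamma(u)\subword\gamma(v)$ if and only if $u\leq v$ letter
by letter.

Let $M=\up\gamma(Z)$ if $m=3$ and $M=\down\gamma(Z)$ if $m=2$. In both cases
\[
\gamma(Y(\bx))\,\gamma(Y(\by))\notin M\iff
\{t\mid x_t=m\}\subseteq\{t\mid y_t\neq m\}\:.
\]
This is a triangular family of size $2^N$, so
$\nN(\Sigma_k^*\setminus M)\geq2^N$ by Lemma~\ref{lem-triangular}.
By~\eqref{eq-dual}, $\Sigma_k^*\setminus M$ is the downward (for $m=3$) or the
upward (for $m=2$) interior of $\Sigma_k^*\setminus\gamma(Z)$.\qed
\end{proof}

\begin{remark}
The reduction in~\cite[Section~5.3]{kns} does not change the alphabet. Combined
with Theorem~\ref{thm-interiors}, it shows that both closures have state
complexity $2^{\Theta(n)}$ on alternating automata, already over two letters.
\end{remark}

\section{Concluding remarks}

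Over any fixed alphabet, the state complexity of both closures is now known up
to a constant factor in the exponent. Its order is the same whether the input
is a DFA or an NFA, and whether the output is a DFA or a UFA.

We did not obtain matching bounds for all growing alphabets. When $k$ is
asymptotically larger than $\log n/\log\log n$ but still in $n^{o(1)}$,
Theorem~\ref{thm-uniform} leaves a factor of up to $O(\log\log n)$ in the
exponent. We expect the lower bound to give the true order. The constant $c$
such that interiors over $k$ letters cost $2^{2^{(c+o(1))n}}$, if it exists,
also remains to be found. Theorem~\ref{thm-interiors} places it in
$(0,1-1/k]$.

\end{document}
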